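\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Incomp}{Incomp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the smallest singular value bound for products of random and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

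\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ random matrix whose entries are independent, centered
and uniformly anti-concentrated, with unit variances and bounded fourth moments.
Letwin and Polavarapu showed that every fixed invertible matrix $M$ satisfies
\[
  \PP\Bigl(s_{\min}(MA)\le\frac{\eps}{\|M^{-1}\|_{\HS}}\Bigr)\le C\eps+e^{-cn},
  \qquad \eps\ge0.
\]
We give a short, self-contained proof. Their key estimate on random normal
vectors follows from the Cauchy--Schwarz inequality and a telescoping product.
The invertibility results that they import are replaced by one comparison of
volumes, used twice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The smallest singular value of a real $n\times n$ matrix $A$ is
\[
  s_{\min}(A)=\min_{x\in S^{n-1}}|Ax|,
\]
where $|\cdot|$ is the Euclidean norm. Edelman~\cite{Edelman88} and
Szarek~\cite{Szarek91} showed that its order is $n^{-1/2}$ when $A$ is standard
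Gaussian. For i.i.d.\ centered sub-gaussian entries of unit variance, Rudelson
and Vershynin~\cite{RV08} obtained the tail bound
\begin{equation}\label{eq:RV}
  \PP\bigl(s_{\min}(A)\le\eps/\sqrt n\bigr)\le C\eps+e^{-cn}.
\end{equation}
Bounds of this form were later proved for heavy-tailed entries by Rebrova and
Tikhomirov~\cite{RT18}, and for entries with different distributions by
Livshyts~\cite{Livshyts21} and by Livshyts, Tikhomirov and
Vershynin~\cite{LTV21}.

Letwin and Polavarapu~\cite{LP26} found the form that \eqref{eq:RV} takes when
$A$ is multiplied by a deterministic matrix. An analogue for random
combinatorial matrices has since been obtained by Shi, Yu and Yu~\cite{SYY26}.
The purpose of this note is to give a simpler proof of the main theorem
of~\cite{LP26}. Write $\mathcal L(\xi,r)=\sup_{u\in\R}\PP(|\xi-u|<r)$.

\begin{theorem}[Letwin--Polavarapu]\label{thm:main}
For every $K\ge1$ and $\kappa\in(0,1)$ there are $C,c>0$ with the following
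property. Suppose that the entries of the real $n\times n$ matrix $A=(a_{ij})$
are independent and that
\begin{equation}\label{eq:hyp}
  \E a_{ij}=0,\qquad \E a_{ij}^2=1,\qquad \E a_{ij}^4\le K,\qquad
  \mathcal L(a_{ij},1)\le\kappa .
\end{equation}
Then, for every deterministic invertible real $n\times n$ matrix $M$ and every
$\eps\ge0$,
\begin{equation}\label{eq:main}
  \PP\Bigl(s_{\min}(MA)\le\frac{\eps}{\|M^{-1}\|_{\HS}}\Bigr)\le C\eps+e^{-cn}.
\end{equation}
\end{theorem}

We keep the reduction to normal vectors from \cite{RV08,LP26} and simplify the
rest in two ways. First, the main new ingredient of \cite{LP26}, the upper
bound in their Theorem~4.4, says that the normal to $n-1$ columns has second
moment $O(1/n)$ in each direction. It is proved there by exposing the columns
one at a time, truncating to an event on which a quadratic form concentrates,
summing the resulting errors, and removing rank-deficient matrices with the
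singularity bound of \cite{LTV21}. Lemma~\ref{lem:normal} also exposes the
columns in turn, but needs none of the other steps, and it gives the explicit
bound $(K+2)/(n+K+1)$.

Second, \cite{LP26} quotes from \cite{Livshyts21,LTV21} a bound for
compressible vectors and an anti-concentration property of the normal. The
proofs of these rest on random rounding, families of lattice nets, and a double
counting argument. We derive both from Lemma~\ref{lem:volume}, which integrates
over a random ellipsoid instead of summing over a net. As a result, no theorem
about random matrices is quoted in the proof, not even the case $M=\Id$.

\begin{remark}
The two simplifications are independent. Propositions~\ref{prop:comp}
and~\ref{prop:anti} do not involve $M$, and they are versions of the results
that \cite{LP26} quotes, namely \cite[Lemma~5.3]{Livshyts21} and
\cite[Lemma~2.5, Proposition~5.3]{LTV21}. A reader who grants them needs only
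Section~\ref{sec:notation}, Lemma~\ref{lem:normal} and the final proof.
\end{remark}

Section~\ref{sec:2} fixes notation and outlines the argument.
Section~\ref{sec:3} proves the volume lemma and applies it to compressible
vectors. Section~\ref{sec:4} treats incompressible vectors and finishes the
proof.

\section{Preliminaries and proof overview}\label{sec:2}

\subsection{Notation and conventions}\label{sec:notation}

The letters $C,c$ stand for positive constants that depend only on $K$ and
$\kappa$ and may differ between occurrences. We write $B$ for the closed
Euclidean unit ball of $\R^n$, $Y_1,\dots,Y_n$ for the columns of $A$, and
$M^{-\top}=(M^{-1})^\top$. An $(n-1)\times n$ random matrix is
\emph{admissible} if its entries are independent and satisfy \eqref{eq:hyp}.

Let $X\in\R^n$ have independent coordinates satisfying \eqref{eq:hyp}, let $P$
be an orthogonal projection of rank $d$, and let $v=Pv$. Expanding the product
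and using $0\le P_{ii}\le1$ gives
\begin{equation}\label{eq:moment}
  \E\bigl[\ip vX^2|PX|^2\bigr]
  =(d+2)|v|^2+\sum_i(\E X_i^4-3)\,v_i^2P_{ii}\le(d+K+1)|v|^2 .
\end{equation}
In particular $\E\ip vX^4\le K+2$ for unit $v$, by taking $P=vv^\top$.

We may assume that $n\ge n_0$ for a large $n_0=n_0(K,\kappa)$. Indeed, let
$n<n_0$ and let $A_k$ be the upper left $k\times k$ block of $A$, with
$\det A_0=1$. As a function of $a_{kk}$, the determinant of $A_k$ is affine
with slope $\det A_{k-1}$. So, conditionally on $A_{k-1}$, we have
$|\det A_k|\ge|\det A_{k-1}|$ with probability at least $1-\kappa$. Hence
$|\det A|\ge1$ with probability at least $p=(1-\kappa)^{n_0}$. By Markov's
inequality, $\|A\|_{\HS}\le L=n_0\sqrt{2/p}$ with probability at least $1-p/2$.
When both events occur,
\[
  \|M^{-1}\|_{\HS}\,s_{\min}(MA)\ge s_{\min}(A)\ge L^{1-n}>L^{-n_0}.
\]
Thus \eqref{eq:main} holds for $n<n_0$ with $C=L^{n_0}$ and $c=p/(2n_0)$.

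\subsection{Overview of the proof}

We use the following variant of the decomposition of the sphere in \cite{RV08}.
For $\delta\in(0,1)$, set
\[
  \Comp=\bigl\{x\in S^{n-1}: |x_i|>\delta/\sqrt n
  \text{ for at most $\delta n$ indices $i$}\bigr\},
  \qquad \Incomp=S^{n-1}\setminus\Comp .
\]
The set $\Comp$ is compact. If $z_j$ is a unit vector orthogonal to every
column except possibly $Y_j$, then for all $x\in\R^n$,
\begin{equation}\label{eq:identity}
  x_j\ip{z_j}{Y_j}=\ip{z_j}{Ax}=\ip{M^{-\top}z_j}{MAx}.
\end{equation}
Suppose that $|MAx|$ is small for a unit vector $x$. By
Proposition~\ref{prop:comp}, $x$ is almost certainly incompressible. Then
\eqref{eq:identity} forces $|\ip{z_j}{Y_j}|$ to be small compared with
$\sqrt n\,|M^{-\top}z_j|$ for more than $\delta n$ indices $j$. This is
unlikely, because the second quantity has mean $O(\|M^{-1}\|_{\HS})$
(Lemma~\ref{lem:normal}), while $\ip{z_j}{Y_j}$ is anti-concentrated given
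$z_j$ (Proposition~\ref{prop:anti}).

\section{The compressible bound}\label{sec:3}

Our hypotheses give no exponentially likely bound of order $\sqrt n$ on the
operator norm, so the usual net argument is unavailable. This was overcome in
\cite{RT18} by covering random ellipsoids and in \cite{Livshyts21} by random
rounding, in both cases using boxes of controlled volume adapted to the matrix.
The next lemma plays the same role. It needs only the expectation of a
determinant.

\begin{lemma}\label{lem:volume}
Let $G$ be admissible, let $S\subset\R^n$ be compact and nonempty, and let
$r,t>0$. Then
\[
  \PP\Bigl(\min_{x\in S}|Gx|\le t\Bigr)^2
  \le\Bigl(1+\frac{nr^2}{t^2}\Bigr)^{n/2}\,
  \frac{\vol(S+rB)}{\vol(rB)}\,\sup_{y\in S+rB}\PP(|Gy|\le2t).
\]
\end{lemma}

\begin{proof}
The ellipsoid $\mathcal E=\{h:|h|^2/r^2+|Gh|^2/t^2\le1\}$ has volume
$\vol(rB)/\sqrt\Delta$, where $\Delta=\det(\Id+(r/t)^2G^\top G)$. By Hadamard's
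inequality and the independence of the columns of $G$,
\[
  \E\Delta\le\prod_{i=1}^n\E\bigl(1+(r/t)^2|Ge_i|^2\bigr)\le(1+nr^2/t^2)^n .
\]
Let $V$ be the volume of $\{y\in S+rB:|Gy|\le2t\}$ divided by $\vol(rB)$. If
$x\in S$ and $|Gx|\le t$, this set contains $x+\mathcal E$, and so
$V\sqrt\Delta\ge1$. By Cauchy--Schwarz,
\[
  \PP\Bigl(\min_{x\in S}|Gx|\le t\Bigr)^2
  \le\bigl(\E[V^{1/2}\Delta^{1/4}]\bigr)^2\le(\E\Delta)^{1/2}\,\E V .
\]
Finally, $\vol(rB)\,\E V=\int_{S+rB}\PP(|Gy|\le2t)\,dy$ by Fubini's theorem.
\end{proof}

The first application fixes $\delta$ for the remainder of the note.

\begin{proposition}\label{prop:comp}
There are $\delta\in(0,1)$ and $c>0$, depending only on $K$, such that every
admissible $G$ satisfies
\[
  \PP\Bigl(\min_{x\in\Comp}|Gx|\le\sqrt n/10\Bigr)\le e^{-cn}.
\]
\end{proposition}

\begin{proof}
Put $\beta=1/(K+2)$ and apply Lemma~\ref{lem:volume} with $S=\Comp$,
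$t=\sqrt n/10$ and $r=\sqrt\beta/20$. The first factor is
$(1+\beta/4)^{n/2}\le e^{\beta n/8}$.

Every compressible vector is within $\delta$ of a vector of $B$ with at most
$\delta n$ nonzero coordinates. There are at most $(e/\delta)^{\delta n}$
possible supports, and the unit ball of $\R^k$ is covered by $(3/\delta)^k$
balls of radius $\delta$. Hence $S+rB$ is covered by $(3e/\delta^2)^{\delta n}$
balls of radius $r+2\delta$. The second factor is therefore at most
$(3e/\delta^2)^{\delta n}(1+2\delta/r)^n$, which is at most $e^{\beta n/16}$ if
$\delta$ is small enough.

For a row $X$ of $G$ and a unit vector $v$, the inequality
$e^{-u}\le1-u+u^2/2$ for $u\ge0$ and \eqref{eq:moment} give
$\E e^{-\beta\ip vX^2}\le1-\beta/2$. Each $y\in S+rB$ has $|y|\ge1/2$. So, with
$v=y/|y|$ and $n\ge6$,
\[
  \PP(|Gy|\le2t)\le\PP(|Gv|^2\le4n/25)
  \le e^{4\beta n/25}(1-\beta/2)^{n-1}\le e^{-\beta n/4}.
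\]
The product of the three factors is at most $e^{-\beta n/16}$.
\end{proof}

\section{The incompressible bound}\label{sec:4}

We first construct the normals $z_j$ and bound their second moments. Exposing
one column at a time is the idea of \cite[Theorem~4.4]{LP26}; see also
\cite{NV18} on random normals and \cite{DLLM20} on expected projections.
Cauchy--Schwarz was used in a similar way, to control rank-one updates under a
fourth moment assumption, by Yaskov~\cite{Yaskov14}.

\begin{lemma}\label{lem:normal}
For each $j$ there is a unit vector $z_j$, a measurable function of the columns
$(Y_k)_{k\ne j}$ and orthogonal to all of them, such that
\[
  \E\ip{z_j}u^2\le\frac{K+2}{n+K+1}\,|u|^2\qquad\text{for all }u\in\R^n .
\]
Consequently $\E|M^{-\top}z_j|^2\le(K+2)\|M^{-1}\|_{\HS}^2/n$.
\end{lemma}

\begin{proof}
List the columns other than $Y_j$ as $X_1,\dots,X_{n-1}$ and run the
Gram--Schmidt process. That is, set $P_0=\Id$ and $P_m=P_{m-1}-q_mq_m^\top$,
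where $q_m$ is a unit vector in the range of $P_{m-1}$ with
\[
  P_{m-1}X_m=|P_{m-1}X_m|\,q_m .
\]
If $P_{m-1}X_m=0$, let $q_m$ be the first nonzero column of $P_{m-1}$,
normalized. Then $P_m$ is always an orthogonal projection of rank $n-m$ that
depends only on $X_1,\dots,X_m$ and annihilates them. Let $z_j$ be the first
nonzero column of $P_{n-1}$, normalized, so that $P_{n-1}=z_jz_j^\top$.

Condition on $X_1,\dots,X_{m-1}$, and write $P=P_{m-1}$, $d=n-m+1$, $X=X_m$,
$q=q_m$ and $v=Pu$. Since $\ip vX=\ip qu\,|PX|$, Cauchy--Schwarz and
\eqref{eq:moment} give
\[
  |v|^4=\bigl(\E\ip vX^2\bigr)^2
  =\Bigl(\E\bigl[\ip qu\cdot\ip vX\,|PX|\bigr]\Bigr)^2
  \le(d+K+1)\,|v|^2\,\E\ip qu^2 .
\]
Therefore, still conditionally,
\[
  \E|P_mu|^2=|v|^2-\E\ip qu^2\le\frac{d+K}{d+K+1}\,|P_{m-1}u|^2 .
\]
The product of these factors over $d=2,\dots,n$ telescopes to $(K+2)/(n+K+1)$.
For the last claim, sum over the columns $u$ of $M^{-1}$.
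\end{proof}

It remains to show that $\ip{z_j}{Y_j}$ is anti-concentrated given $z_j$. We
follow the plan of \cite{RV08,LTV21}: control small ball probabilities by
characteristic functions, in the manner of Esseen~\cite{Esseen66}, and exclude
the bad normals one dyadic scale at a time. The function $\psi$ below is a
version of the quantity that defines the randomized least common denominator
of \cite{LTV21}.

Let $\xi_{ij}=(a_{ij}-a_{ij}')/2$, where $a_{ij}'$ is an independent copy of
$a_{ij}$. Then $\E\xi_{ij}^2=1/2$, $\E\xi_{ij}^4\le K/2$ and
$\PP(|\xi_{ij}|\ge1/2)\ge1-\kappa$. Define the deterministic functions
\[
  \psi_j(y)=\Bigl(\sum_{i=1}^n\E\sin^2(y_i\xi_{ij})\Bigr)^{1/2},
  \qquad \psi=\min_j\psi_j .
\]
They are even, and they are $1$-Lipschitz by the triangle inequality in $L^2$.
Moreover,
\begin{equation}\label{eq:char}
  \bigl|\E e^{\mathrm i\ip y{Y_j}}\bigr|
  =\prod_i\bigl(1-2\,\E\sin^2(y_i\xi_{ij})\bigr)^{1/2}\le e^{-\psi(y)^2}.
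\end{equation}
With $\alpha=\sqrt{\delta^3/(6K)}$, we also have
\begin{equation}\label{eq:start}
  \psi(\theta z)\ge\alpha\theta
  \qquad\text{for }z\in\Incomp\text{ and }0\le\theta\le\alpha\sqrt n .
\end{equation}
Indeed, at least $\delta n/2$ coordinates satisfy
$\delta^2/n<z_i^2\le2/(\delta n)$. For each of them, $s=\theta z_i$ has
$s^2\le1/K$, so $\sin^2u\ge u^2-u^4/3$ gives $\E\sin^2(s\xi_{ij})\ge s^2/3$.
Summing yields $\psi_j(\theta z)^2\ge\delta^3\theta^2/6$.

Let $\lambda\in(0,\alpha^2/2]$ be a small constant, and put
\[
  r=\lambda\sqrt n,\qquad D=e^{r^2/8}.
\]
Until $\lambda$ is chosen, the constants $C$ do not depend on it, and $n$ is
large enough that $r\ge1$. Call $v\in\R^n$ \emph{regular} if
\[
  \psi(\tau v)\ge\min(\alpha\tau|v|,\,r)\qquad\text{for all }\tau\in[0,1].
\]
The regular vectors form a closed set that is star-shaped about the origin.
The next lemma gives anti-concentration near this set.

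\begin{lemma}\label{lem:regular}
If $v$ is regular, $2r/\alpha\le|v|\le D$ and $|y-v|\le r$, then for every $j$,
\[
  \E\exp\Bigl(-\frac{\ip y{Y_j}^2}{2r^2}\Bigr)\le\frac{Cr}{|v|}.
\]
\end{lemma}

\begin{proof}
Let $g$ be an independent standard normal variable. The left side equals
$\E e^{\mathrm ig\ip y{Y_j}/r}$, which is at most $\E e^{-\psi(gy/r)^2}$ by
\eqref{eq:char}. Put $b=\alpha|v|/r\ge2$. When $|g|\le r/2$, regularity and the
Lipschitz property give
\[
  \psi(gy/r)\ge\min(b|g|,r)-|g|\ge\tfrac12\min(b|g|,r).
\]
So the left side is at most
$\E e^{-b^2g^2/4}+e^{-r^2/4}+\PP(|g|>r/2)\le\sqrt2/b+3/D\le Cr/|v|$.
\end{proof}

We now use the volume lemma a second time. The integral in Step~2 below takes
the place of the double counting argument of \cite{LTV21}, which builds on
\cite{Tikhomirov20}.

\begin{proposition}\label{prop:anti}
There is a deterministic closed set $U\subset S^{n-1}$ such that, for every
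$j$,
\begin{enumerate}
\item[\textup{(i)}] $\PP(z_j\notin U)\le Ce^{-cn}$;
\item[\textup{(ii)}] $\PP(|\ip z{Y_j}|\le\eps)\le C(\eps+e^{-cn})$ for all
$z\in U$ and $\eps\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $U=\{z\in S^{n-1}:Dz\text{ is regular}\}$. The matrix $G$ with rows
$Y_k^\top$, $k\ne j$, is admissible, and $Gz_j=0$.

\smallskip\noindent\textit{Step 1: the scale at which regularity fails.}
By Proposition~\ref{prop:comp}, $\PP(z_j\in\Comp)\le e^{-cn}$. Suppose that
$z_j\in\Incomp\setminus U$, and let $T$ be the largest number for which $Tz_j$
is regular. Then $\alpha\sqrt n\le T<D$ by \eqref{eq:start}. Also
$\psi(Tz_j)\le r$, since otherwise $T$ could be increased. Hence $\ker G$ meets
one of the compact sets
\[
  S_R=\{v\text{ regular}:R\le|v|\le\min(2R,D),\ \psi(v)\le r\},
\]
where $R\le D$ has the form $2^m\alpha\sqrt n$ with $m=0,1,\dots$. There are at
most $n$ such values of $R$. So (i) will follow once we show that
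$\PP(\ker G\cap S_R\ne\emptyset)\le2^{-n}$ for each of them. Fix $R$ with
$S_R\ne\emptyset$, and note that $R\ge2r/\alpha\ge r$.

\smallskip\noindent\textit{Step 2: the volume of $S_R+rB$.}
Put $\sigma=R/\sqrt n\ge\alpha$. Every $y\in S_R+rB$ has $|y|\le3R$ and
$\psi_k(y)\le2r$ for some $k$. For this $k$ we have
$\psi_k(y)^2/\lambda^2+|y|^2/\sigma^2\le13n$. Therefore
\[
  \vol(S_R+rB)\le e^{13n}\sum_{k=1}^n\prod_{i=1}^n
  \int_\R\exp\bigl(-\lambda^{-2}\,\E\sin^2(s\xi_{ik})\bigr)\,
  e^{-s^2/\sigma^2}\,ds .
\]
Each integral is at most $C\lambda\sigma$. To see this, let $\zeta$ have the
law of $\xi_{ik}$ conditioned on $|\xi_{ik}|\ge1/2$. By Jensen's inequality,
\[
  \exp\bigl(-\lambda^{-2}\,\E\sin^2(s\xi_{ik})\bigr)
  \le\E\exp\bigl(-(1-\kappa)\lambda^{-2}\sin^2(s\zeta)\bigr).
\]
For fixed $\zeta$, the function of $s$ inside the last expectation has period
$\pi/|\zeta|\le2\pi$. Its mean over a period is at most $C\lambda$, because
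$|\sin u|\ge2|u|/\pi$ on $[-\pi/2,\pi/2]$. Summing over periods, its integral
against $e^{-s^2/\sigma^2}$ is at most
$C\lambda(\sqrt\pi\,\sigma+4\pi)\le C\lambda\sigma$, as claimed. Since $rB$
contains the cube $[-\lambda,\lambda]^n$, we obtain
\[
  \frac{\vol(S_R+rB)}{\vol(rB)}\le(C\sigma)^n=(C\lambda R/r)^n .
\]

\smallskip\noindent\textit{Step 3: the choice of $\lambda$.}
For $y\in S_R+rB$, the independence of the rows of $G$ and
Lemma~\ref{lem:regular} give
\[
  \PP(|Gy|\le2r\sqrt n)\le e^{2n}\,\E e^{-|Gy|^2/(2r^2)}
  \le e^{2n}(Cr/R)^{n-1}.
\]
Apply Lemma~\ref{lem:volume} with $t=r\sqrt n$. Since $R/r\le D\le e^n$,
\[
  \PP(\ker G\cap S_R\ne\emptyset)^2
  \le2^{n/2}\,(C\lambda R/r)^n\,e^{2n}(Cr/R)^{n-1}\le(C\lambda)^n .
\]
Fixing $\lambda$ so that $C\lambda\le1/4$ proves (i).

\smallskip\noindent\textit{Step 4: proof of \textup{(ii)}.}
If $z\in U$ and $r/D\le\eps\le\alpha/2$, then Lemma~\ref{lem:regular} applies
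to $y=v=(r/\eps)z$ and gives
\[
  \PP(|\ip z{Y_j}|\le\eps)\le\sqrt e\;\E e^{-\ip z{Y_j}^2/(2\eps^2)}\le C\eps .
\]
For $\eps>\alpha/2$ the bound is trivial. For $\eps<r/D$ it follows by
monotonicity, since $r/D\le e^{-cn}\le\alpha/2$ when $n$ is large.
\end{proof}

We can now carry out the argument outlined in Section~\ref{sec:2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may assume that $\|M^{-1}\|_{\HS}=1$, and by taking $C\ge1$ that
$\eps\le1$. Define the events
\[
  \mathcal B_j=\bigl\{|\ip{z_j}{Y_j}|\le\delta^{-1}\eps\sqrt n\,
  |M^{-\top}z_j|\bigr\}.
\]
The vector $z_j$ is independent of $Y_j$. Conditioning on it and using
Proposition~\ref{prop:anti} and then Lemma~\ref{lem:normal}, we get
\[
  \PP(\mathcal B_j)\le C\eps\sqrt n\;\E|M^{-\top}z_j|+Ce^{-cn}
  \le C\eps+Ce^{-cn}.
\]
Suppose that $|MAx|\le\eps$ for some unit vector $x$. Then
$|Ax|\le\|M^{-1}\|_{\HS}\,\eps\le\sqrt n/10$. By Proposition~\ref{prop:comp},
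applied to the first $n-1$ rows of $A$, such an $x$ must be incompressible
outside an event of probability $e^{-cn}$. In that case $|x_j|>\delta/\sqrt n$
for more than $\delta n$ indices $j$, and \eqref{eq:identity} shows that
$\mathcal B_j$ occurs for each of them. By Markov's inequality,
\[
  \PP(s_{\min}(MA)\le\eps)
  \le e^{-cn}+\frac1{\delta n}\sum_{j=1}^n\PP(\mathcal B_j)
  \le C\eps+Ce^{-cn}.
\]
For $n\ge n_0$ the last term is at most $e^{-cn/2}$. Smaller $n$ were treated
in Section~\ref{sec:notation}.
\end{proof}

\end{document}
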